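\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\calclayout
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\dx}{\,\mathrm d}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\L}{\operatorname{L}}
\newcommand{\C}{\operatorname{C}}
\DeclareMathOperator{\dist}{dist}

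\begin{document}
\allowdisplaybreaks

\title[Non-uniformly elliptic kinetic equations]{Non-Uniformly Elliptic Kinetic
  Equations: Boundedness and Harnack Inequality in the Optimal Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We consider kinetic Fokker--Planck equations with measurable coefficients
  whose ellipticity bounds only satisfy $\Lambda\in\L^p$ and
  $\lambda^{-1}\in\L^q$. In dimension $d\ge2$ we show that all nonnegative
  solutions are locally bounded if and only if $(5d+2)/p+3d/q<2$. In this range
  we prove the Harnack inequality and determine the critical exponent of the
  weak Harnack inequality. The estimates rest on a kinetic Gagliardo--Nirenberg
  inequality with three different norms. The same kinetic trajectories that
  prove it also produce the counterexamples.
\end{abstract}

\maketitle

\section{Introduction}

We study nonnegative solutions $f=f(t,x,v)$ of
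\begin{equation}\label{eq:main}
  (\partial_t+v\cdot\nabla_x)f=\nabla_v\cdot(\fa\nabla_vf+\fb f),
  \qquad t\in\R,\quad x,v\in\R^d,
\end{equation}
when the diffusion is neither bounded nor uniformly elliptic. The real matrix
$\fa$ and the vector $\fb$ are measurable functions of $(t,x,v)$. We assume that
\begin{equation}\label{eq:structure}
  \fa\xi\cdot\xi\ge\lambda|\xi|^2,\qquad
  |\fa\xi|^2+|\fb\cdot\xi|^2\le\Lambda\,\fa\xi\cdot\xi
  \qquad\text{for all }\xi\in\R^d,
\end{equation}
where $\lambda$ and $\Lambda$ are positive measurable functions of $(t,x,v)$ with
\begin{equation}\label{eq:pq}
  \Lambda\in\L^p_\loc,\qquad \lambda^{-1}\in\L^q_\loc,\qquad p,q\in[1,\infty].
\end{equation}
If $\fa$ is symmetric and $\fb=0$, one may take for $\lambda$ and $\Lambda$ the
extreme eigenvalues of $\fa$. A nonlinear example is the Landau equation, where
$\Lambda$ is large at high density and $\lambda$ is small near vacuum. We ask for
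which $p$ and $q$ the De~Giorgi--Nash--Moser estimates survive.

\medskip

For elliptic equations, Trudinger \cite{Tru} proved local boundedness and the
Harnack inequality when $1/p+1/q<2/d$. Bella and Sch\"affner \cite{BS} replaced
$d$ by $d-1$, which matches the counterexamples of \cite{FSS}. Recent extensions
to coarse-grained notions of ellipticity are given in \cite{AADKM,AAKT}. For
parabolic equations with time-dependent coefficients we refer to \cite{KK}, and
to \cite{ACS} for a discrete version under the condition $(d+2)/p+d/q<2$.

For kinetic equations, the case $p=q=\infty$ is well understood
\cite{PP,WZ,GIMV,DMNZ}. Two works beyond this case are closest to ours. Dietert
and Hirsch \cite{DH} keep $\lambda$ constant and allow $|\fa|\in\L^m$. With the
mapping properties of Kolmogorov's fundamental solution, their conditions for
local boundedness become $m>8d+4$. Nystr\"om \cite{Nys} treats degeneracies
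described by a weight, under structural assumptions on that weight. We know of
no kinetic counterpart of Trudinger's theorem, and of no result on the optimal
exponents.

\medskip

In this work, we determine the optimal range. Our starting point is an idea of
Dietert, Niebel and Zacher \cite{DNZ}. To treat the kinetic $p$-Laplace equation,
they mollify along kinetic trajectories with a free scaling exponent, and they
tune this exponent so that the velocity gradient and the flux may lie in
different Lebesgue spaces. Under \eqref{eq:pq} the same mismatch occurs for a
linear equation.

Solutions are understood in the sense of Definition~\ref{def:sol}: they have
locally finite energy and satisfy the local energy inequalities. Our main result
reads as follows.

\begin{theorem}\label{thm:main}
  Let $d\ge2$ and $p,q\in[1,\infty]$. All nonnegative solutions of all equations
  \eqref{eq:main}--\eqref{eq:pq} are locally bounded if and only if
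  \begin{equation}\label{eq:range}
    \frac{5d+2}{p}+\frac{3d}{q}<2 .
  \end{equation}
  If \eqref{eq:range} fails, there is an equation with $\fa$ symmetric and
  $\fb=0$ that has a solution which is unbounded near an interior point.
\end{theorem}

In the setting of \cite{DH}, condition \eqref{eq:range} asks for $m>5d+2$, and
for $m>(5d+2)/2$ if $\fa$ is symmetric.

The positive part is quantitative and holds in every dimension. Define $\chi$ by
\begin{equation}\label{eq:chi}
  \frac\chi2=\frac{4d+2}{4d+3d/q+d/p}.
\end{equation}
Then \eqref{eq:range} is equivalent to $\chi>2p'$, where $p'=p/(p-1)$. We also set
\[
  K_-=(-3,-2)\times B_1\times B_1,\qquad K_+=(2,3)\times B_1\times B_1 .
\]

\begin{theorem}\label{thm:harnack}
  Let $d\ge1$ and assume \eqref{eq:range}. Let $Q\subset\R^{1+2d}$ be open and
  bounded, let $f\ge0$, and suppose that
  $\norm{\Lambda}_{\L^p(Q)}+\norm{\lambda^{-1}}_{\L^q(Q)}\le\Gamma$.
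  \begin{enumerate}[(a)]
    \item If $f$ is a subsolution in $Q$, $K\Subset Q$ and $s>0$, then
          $\sup_Kf\le C\norm{f}_{\L^s(Q)}$.
  \end{enumerate}
  There is a numerical constant $R$ such that the following also holds for
  $Q=(-5,5)\times B_R\times B_R$.
  \begin{enumerate}[(a),start=2]
    \item If $f$ is a supersolution in $Q$ and $0<s<\chi/2$, then
          $\norm{f}_{\L^s(K_-)}\le C\inf_{K_+}f$.
    \item If $f$ is a solution in $Q$, then $\sup_{K_-}f\le C\inf_{K_+}f$.
  \end{enumerate}
  The constants depend only on $d,p,q,\Gamma,s$ and the sets involved. For
  $d\ge2$, the estimate in (b) is false for every $s>\chi/2$.
\end{theorem}

For $p=q=\infty$ we recover the exponent $\chi/2=1+\frac1{2d}$ of \cite{DMNZ}.

\medskip

By H\"older's inequality, the energy $\int\fa\nabla_vf\cdot\nabla_vf$ controls
$\nabla_vf$ in $\L^\sigma$ and the flux $\fa\nabla_vf$ in $\L^\mu$, where
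\begin{equation}\label{eq:sigmamu}
  \frac1\sigma=\frac12+\frac1{2q},\qquad \frac1\mu=\frac12+\frac1{2p}.
\end{equation}
The energy estimate also controls $f$ in $\L^\infty_t\L^2_{x,v}$. The following
inequality uses all three bounds.

\begin{theorem}\label{thm:GN}
  Let $\sigma,\mu\in(1,\infty)$, define $\chi$ by
  \[
    \frac{4d+2}{\chi}=\frac{3d}{\sigma}+\frac d\mu ,
  \]
  and assume that $\chi>\max\{\sigma,\mu\}$. Let $w\ge0$ satisfy
  $(\partial_t+v\cdot\nabla_x)w\le\nabla_v\cdot S_0+S_1$ in the sense of
  distributions on $\R^{1+2d}$, and let the norms on the right-hand sides below
  be finite. If $S_1=0$, then
  \begin{equation}\label{eq:GN}
    \norm{w}_{\L^\chi}^{4d+2}
    \le C\norm{w}_{\L^\infty_t\L^2_{x,v}}^{2}
    \norm{\nabla_vw}_{\L^\sigma}^{3d}\norm{S_0}_{\L^\mu}^{d}.
  \end{equation}
  For general $S_1$ and $\chi\ge2$, we have
  \begin{equation}\label{eq:GNadd}
    \norm{w}_{\L^\chi}\le C\Bigl(\norm{w}_{\L^\infty_t\L^2_{x,v}}+\norm{w}_{\L^2}
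    +\norm{\nabla_vw}_{\L^\sigma}+\norm{S_0}_{\L^\mu}+\norm{S_1}_{\L^\mu}\Bigr).
  \end{equation}
  Here $C=C(d,\sigma,\mu)$.
\end{theorem}

For the exponents \eqref{eq:sigmamu}, this $\chi$ agrees with \eqref{eq:chi}. The
inequality of \cite[Theorem~1.2]{DNZ} does not involve $\L^\infty_t\L^2_{x,v}$.
Used in place of \eqref{eq:GN}, it leads to the smaller range
$(5d+3)/p+(3d+1)/q<2$.

\begin{remark}[Scaling considerations]\label{rem:scaling}
  The following picture explains \eqref{eq:range}; it is made rigorous in
  Section~\ref{sec:opt}. A bump of width $b$ in $v$ is to enter the domain from
  large velocities within a time $\tau$. It survives if
  $\lambda\approx b^2/\tau$. For $d\ge2$, a flux tangent to its level sets acts
  on it like a force, and $\Lambda\approx1/\tau$ suffices to accelerate it. A
  harmonic force of the same size confines it to a width $b^2\tau$ in $x$. The
  coefficients are thus modified on a set of measure $b^{3d}\tau^{d+1}$. Their
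  norms can be kept bounded as $b\to0$ exactly when \eqref{eq:range} fails.
  Since the bump is small in every variable, the elliptic gain of one dimension
  in \cite{BS} has no analogue here.
\end{remark}

As an application, consider the Landau equation with hard or Maxwellian
potentials, $\gamma\in[0,1]$ and $d\ge2$. This is \eqref{eq:main} with
\[
  \fa=\int_{\R^d}|y|^{\gamma}\bigl(|y|^2\id-y\otimes y\bigr)f(t,x,v-y)\dx y,
  \qquad
  \fb=(d-1)\int_{\R^d}|y|^\gamma y\,f(t,x,v-y)\dx y .
\]
Its conditional regularity theory starts from pointwise bounds on macroscopic
quantities \cite{GIMV,CSS,FRW}. For local boundedness, integral bounds are
enough. Let $\rho(t,x)$ be the mass density and $m(t,x)=\int(1+|v|)^{2+\gamma}f\dx v$.
Let $\pi(t,x)$ be the sum of the $d-1$ smallest eigenvalues of the pressure tensor
$\int(v-u)\otimes(v-u)f\dx v$, where $u$ is the mean velocity. The use of the
pressure to measure ellipticity follows \cite{FRW}.

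\begin{corollary}\label{cor:landau}
  Let $f\ge0$ be a smooth solution of the Landau equation in $\Omega\times\R^d$,
  rapidly decaying in $v$, where $\Omega\subset\R^{1+d}$ is open and bounded. If
  \[
    \norm{m}_{\L^r(\Omega)}+\bigl\lVert\rho^{\gamma/2}\pi^{-1-\gamma/2}\bigr\rVert_{\L^q(\Omega)}\le\Gamma,
    \qquad \frac{5d+2}{r}+\frac{4d+1}{q}<1,
  \]
  then $\sup_Kf\le C(d,\gamma,r,q,\Gamma,K,\Omega)$ for every
  $K\Subset\Omega\times\R^d$.
\end{corollary}

We do not claim that the exponents in the corollary are optimal.

The paper is organised as follows. Section~\ref{sec:traj} introduces rotating
bundles of kinetic trajectories, and Section~\ref{sec:gain} uses them to prove
Theorem~\ref{thm:GN}. In Section~\ref{sec:energy} we define solutions and
localise the gain of integrability. Section~\ref{sec:bounded} contains the Moser
iteration and the proof of Corollary~\ref{cor:landau}. The Harnack inequalities
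are proved in Section~\ref{sec:harnack}, and the counterexamples are built in
Section~\ref{sec:opt}.

Our counterexamples need $d\ge2$ and a matrix-valued $\fa$. We leave open the
optimal range for scalar coefficients, and in particular for $d=1$.

\subsection*{Notation}
We write $z=(t,x,v)$ and $\T=\partial_t+v\cdot\nabla_x$. Balls $B_r$ are centred
at the origin. Suprema and infima of measurable functions are essential ones. The
symbols $\lesssim$ and $\approx$ hide constants that depend only on the
parameters allowed in the statement being proved.

\section{Kinetic trajectories}\label{sec:traj}

The critical trajectories of \cite{DMNZ,DNZ} combine a power law with a rotation
in logarithmic time. We let the width and the speed of rotation be arbitrary
functions, since we shall need three different choices.

Recall the kinetic group law $(t,x,v)\circ(s,y,w)=(t+s,x+y+sv,v+w)$. Left and
right translations preserve Lebesgue measure. Left translations also commute
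with $\T$ and $\nabla_v$ and preserve the norm of $\L^\infty_t\L^2_{x,v}$. Hence,
for a standard mollifier $\varrho_\epsilon$, the regularisation
\begin{equation}\label{eq:reg}
  h_\epsilon(z)=\int\varrho_\epsilon(\zeta)\,h(\zeta\circ z)\dx\zeta
\end{equation}
is smooth, commutes with $\T$ and $\nabla_v$, and does not increase any of the
norms in Theorem~\ref{thm:GN}.

\subsection{Rotating bundles}

On a time interval, let a smooth centre $X(s)\in\R^d$, a smooth width $\ell(s)>0$
and a smooth frequency $\omega(s)>0$ be given. Let $\vartheta$ be a primitive of
$\omega$. For $\mathbf m=(m_1,m_2)\in B_1\subset\R^{2d}$ put
\[
  \xi=m_1\cos\vartheta+m_2\sin\vartheta,\qquad
  \eta=-m_1\sin\vartheta+m_2\cos\vartheta,
\]
so that $\dot\xi=\omega\eta$ and $\dot\eta=-\omega\xi$. The \emph{bundle}
associated with $(X,\ell,\omega)$ consists of the curves
\[
  \gamma^{\mathbf m}(s)=\bigl(s,\;X+\ell\xi,\;\dot X+\dot\ell\xi+\ell\omega\eta\bigr).
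\]
Fix a radial function $0\le\varphi\in\C_c^\infty(B_1)$ on $\R^{2d}$ with
$\int\varphi^2=1$, and write
\[
  \langle h\rangle(s)=\int h(\gamma^{\mathbf m}(s))\,\varphi^2(\mathbf m)\dx\mathbf m .
\]
For smooth $h$ and $S$, a bundle has the following properties.
\begin{enumerate}[itemsep=0.15cm]
  \item[\textbf{(M1)}] We have $\dot\gamma_x^{\mathbf m}=\gamma_v^{\mathbf m}$. Hence
        $\frac{\mathrm d}{\mathrm ds}h(\gamma^{\mathbf m})
          =(\T h)(\gamma^{\mathbf m})+\dot\gamma^{\mathbf m}_v\cdot(\nabla_vh)(\gamma^{\mathbf m})$,
        where
        \[
          \dot\gamma_v^{\mathbf m}=\ddot X+(\ddot\ell-\ell\omega^2)\xi+(2\dot\ell\omega+\ell\dot\omega)\eta .
        \]
  \item[\textbf{(M2)}] The map $\mathbf m\mapsto(\gamma_x^{\mathbf m},\gamma_v^{\mathbf m})(s)$
        is affine with Jacobian $(\ell^2\omega)^d$.
  \item[\textbf{(M3)}] We have
        $|\langle\nabla_v\cdot S\rangle|\lesssim(\ell\omega)^{-1}\int|S(\gamma^{\mathbf m})|\,\varphi(\mathbf m)\dx\mathbf m$.
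\end{enumerate}
The first two are direct computations. For the third, use $(\xi,\eta)$ as
variables of integration, which is a rotation of $\mathbf m$. Then
$(\nabla_v\cdot S)(\gamma^{\mathbf m})=(\ell\omega)^{-1}\nabla_\eta\cdot[S(\gamma^{\mathbf m})]$,
and we integrate by parts.

Let $\beta\in(1,2)$ and $\kappa>0$. The \emph{critical bundle} at $z=(t,x,v)$ is
defined, for $s<t$ or for $s>t$, by
\begin{equation}\label{eq:critical}
  r=|s-t|,\qquad X=x+(s-t)v,\qquad \ell=\kappa r^\beta,\qquad\omega=1/r ,
\end{equation}
with $\vartheta=\pm\log r$. These are the trajectories of \cite{DNZ}. They satisfy
\begin{equation}\label{eq:critbounds}
  \ell\omega=\kappa r^{\beta-1},\qquad \ell^2\omega=\kappa^2r^{2\beta-1},\qquad
  |\dot\gamma_v^{\mathbf m}|\lesssim\kappa r^{\beta-2}.
\end{equation}
Moreover, $\gamma^{\mathbf m}(s)=z\circ\mathbf u$, where $\mathbf u$ does not
depend on $z$ once $s-t$ is fixed, and lies in
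\[
  \mathcal B_r=\bigl\{|u_0|\le r,\ |u_1|\le\kappa r^\beta,\ |u_2|\le3\kappa r^{\beta-1}\bigr\}.
\]

\subsection{A pointwise bound for the kinetic mollification}

Let
\[
  \M h(z)=\sup_{r>0}\fint_{\mathcal B_r}|h(z\circ\mathbf u)|\dx\mathbf u .
\]
The maps $(t,x,v)\mapsto(rt,r^\beta x,r^{\beta-1}v)$ are automorphisms of the
kinetic group. Thus $\M$ is the Hardy--Littlewood maximal operator of a
homogeneous group, and it is bounded on $\L^\sigma$ for $1<\sigma\le\infty$; see
\cite[Chapter~2]{FS}. Its norm does not depend on $\kappa$, because
$(t,x,v)\mapsto(t,\kappa x,\kappa v)$ is an automorphism as well.

\begin{lemma}\label{lem:pointwise}
  Let $w\ge0$, $S_0$ and $S_1$ be smooth with $\T w\le\nabla_v\cdot S_0+S_1$.
  Then, at every point and for every $\tau>0$,
  \[
    w\lesssim\kappa^{-d}\tau^{-\frac{d(2\beta-1)}2}\norm{w}_{\L^\infty_t\L^2_{x,v}}
    +\kappa\tau^{\beta-1}\M(\nabla_vw)+\kappa^{-1}\tau^{2-\beta}\M S_0+\tau\M S_1 .
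  \]
  The implicit constant depends only on $d$ and $\beta$.
\end{lemma}

\begin{proof}
  Take the critical bundle at $z$ for $s<t$. Then $\langle w\rangle(s)\to w(z)$
  as $s\uparrow t$. By (M1), (M3) and \eqref{eq:critbounds},
  \[
    w(z)-\langle w\rangle(t-\tau)\lesssim\int_0^\tau\!\!\int_{B_1}
    \Bigl(\kappa r^{\beta-2}|\nabla_vw|+\kappa^{-1}r^{1-\beta}|S_0|+|S_1|\Bigr)
    (\gamma^{\mathbf m}(t-r))\dx\mathbf m\dx r .
  \]
  By (M2), every function $h$ satisfies
  \[
    \int_{r/2}^r\int_{B_1}|h(\gamma^{\mathbf m}(t-r'))|\dx\mathbf m\dx r'\lesssim r\,\M h(z).
  \]
  We sum over $r=2^{-j}\tau$, $j\ge0$. The series converge since $1<\beta<2$, and
  they give the last three terms. Finally, (M2) and the Cauchy--Schwarz
  inequality yield
  $\langle w\rangle(t-\tau)\lesssim(\kappa^2\tau^{2\beta-1})^{-d/2}\norm{w(t-\tau)}_{\L^2}$.
\end{proof}

\section{Gain of integrability}\label{sec:gain}

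As in \cite{DNZ}, we choose $\beta$ so that the gradient and the flux give the
same integrability. We do not send $\tau$ to infinity. Instead we choose it
pointwise, in the manner of Hedberg \cite{Hed}.

\begin{proof}[Proof of Theorem~\ref{thm:GN}]
  By \eqref{eq:reg} and Fatou's lemma, we may assume that all functions are
  smooth. Set
  \[
    A=\frac\chi\sigma-1>0,\qquad B=\frac\chi\mu-1>0,\qquad
    \beta=1+\frac{A}{A+B}\in(1,2).
  \]
  The definition of $\chi$ says that $3A+B=2/d$. Consequently,
  \[
    \frac{d(2\beta-1)}2=\frac1{A+B},\qquad 1-dA>0,\qquad 1+dB=3(1-dA).
  \]
  Suppose that $\norm{w}_{\L^\infty_t\L^2_{x,v}}\le1$. At a point where $w>0$,
  take $\tau=(C_0\kappa^{-d}/w)^{A+B}$. We fix $C_0$ so large that the first term
  in Lemma~\ref{lem:pointwise} contributes at most $w/2$. With
  $y=\kappa^{1-dA}$, we obtain
  \begin{equation}\label{eq:hedberg}
    w\lesssim y\,w^{-A}\M(\nabla_vw)+y^{-3}w^{-B}\M S_0+\tau\M S_1 .
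  \end{equation}

  Let $S_1=0$. One of the first two terms is $\gtrsim w$. Since
  $(1+A)\sigma=(1+B)\mu=\chi$, it follows that
  $w^\chi\lesssim(y\M(\nabla_vw))^\sigma+(y^{-3}\M S_0)^\mu$. The maximal theorem
  gives
  \[
    \int w^\chi\lesssim\bigl(y\norm{\nabla_vw}_{\L^\sigma}\bigr)^\sigma
    +\bigl(y^{-3}\norm{S_0}_{\L^\mu}\bigr)^\mu .
  \]
  Here $y>0$ is arbitrary. If one of the two norms vanishes, then $w=0$.
  Otherwise we choose $y$ so that both terms have the same value $I$. Then
  \[
    \norm{\nabla_vw}_{\L^\sigma}^3\norm{S_0}_{\L^\mu}=I^{3/\sigma+1/\mu}=I^{(4+2/d)/\chi},
  \]
  and \eqref{eq:GN} follows by homogeneity.

  For \eqref{eq:GNadd}, normalise the sum of the five norms to $1$ and take
  $\kappa=1$. Where $w\ge C_0$ we have $\tau\le1$, and so
  $\tau\le\tau^{2-\beta}\approx w^{-B}$. There, \eqref{eq:hedberg} implies
  \[
    w^\chi\lesssim(\M(\nabla_vw))^\sigma+(\M S_0+\M S_1)^\mu .
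  \]
  Where $w<C_0$ we have $w^\chi\lesssim w^2$. Integration gives
  $\norm{w}_{\L^\chi}\lesssim1$.
\end{proof}

\section{Energy estimate}\label{sec:energy}

\subsection{Weak solutions}

We write $\A=\fa\nabla_vf+\fb f$ for the flux. Note that \eqref{eq:structure}
implies $\fa\xi\cdot\xi\le\Lambda|\xi|^2$ and hence $|\fb|\le\Lambda$. We call a
convex function $\Phi\in\C^1([0,\infty))$ \emph{admissible} if $\Phi''$ is
bounded and piecewise continuous.

\begin{definition}\label{def:sol}
  Let $Q$ be open, and let $0\le f\in\L^2_\loc(Q)$ satisfy
  $\nabla_vf\in\L^1_\loc(Q)$ and
  $\fa\nabla_vf\cdot\nabla_vf+\Lambda f^2\in\L^1_\loc(Q)$. We call $f$ a
  \emph{subsolution} (\emph{supersolution}) if
  \begin{equation}\label{eq:renorm}
    \T\Phi(f)\le\nabla_v\cdot\bigl(\Phi'(f)\A\bigr)-\Phi''(f)\,\nabla_vf\cdot\A
  \end{equation}
  in the sense of distributions for every nondecreasing (nonincreasing)
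  admissible $\Phi$. A \emph{solution} is a subsolution that is also a
  supersolution.
\end{definition}

\begin{remark}\label{rem:def}
  All terms in \eqref{eq:renorm} are locally integrable, and the choices
  $\Phi(s)=\pm s$ give back \eqref{eq:main}. For bounded, uniformly elliptic
  coefficients, \eqref{eq:renorm} is the chain rule for the usual weak (sub-,
  super-) solutions; see \cite[Appendix~A]{DMNZ}. So Theorem~\ref{thm:harnack}
  contains a priori estimates for these, with constants that depend on the
  coefficients only through $\Gamma$. Under \eqref{eq:pq} alone, the gradient and
  the flux do not lie in dual Lebesgue spaces. We do not claim that
  \eqref{eq:renorm} then follows from the distributional equation, and for this
  reason it is part of the definition.
\end{remark}

Since $|f\,\fb\cdot\nabla_vf|\le\frac12\fa\nabla_vf\cdot\nabla_vf+\frac12\Lambda f^2$,
inequality \eqref{eq:renorm} implies
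\begin{equation}\label{eq:renorm2}
  \T\Phi(f)\le\nabla_v\cdot\bigl(\Phi'(f)\A\bigr)
  -\tfrac12\Phi''(f)\,\fa\nabla_vf\cdot\nabla_vf+\tfrac12\Lambda f^2\Phi''(f).
\end{equation}

\subsection{A localised gain of integrability}

From here to the end of Section~\ref{sec:harnack} we work under the assumptions
of Theorem~\ref{thm:harnack}, with $\sigma,\mu$ as in \eqref{eq:sigmamu}. Then
$1<\sigma,\mu\le2\le2p'<\chi$, so Theorem~\ref{thm:GN} applies. We put
$F=f+\varepsilon$ with $\varepsilon\in(0,1)$; no constant will depend on
$\varepsilon$. By $U'\subset U\subset Q$ we denote open sets with
$\dist(U',\partial U)\ge\delta$, where $\delta\in(0,1]$.

\begin{lemma}\label{lem:gain}
  Fix $\theta_0\in(0,\frac12)$ and assume one of the following:
  \begin{enumerate}[(i)]
    \item $f$ is a subsolution and $\theta\ge1$;
    \item $f$ is a supersolution and $\theta<0$;
    \item $f$ is a supersolution and $0<\theta\le\theta_0$.
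  \end{enumerate}
  Then, with $C=C(d,p,q,\Gamma,Q,\theta_0)$,
  \[
    \norm{F^\theta}_{\L^\chi(U')}\le C(1+\theta^2)\,\delta^{-2}
    \norm{(1+\Lambda)^{1/2}F^\theta}_{\L^2(U)} .
  \]
\end{lemma}

\begin{proof}
  \textbf{Step 1. Two differential inequalities.}
  Let $\Psi(s)=(s+\varepsilon)^\theta$. In case (i) we replace $\Psi$ on
  $[N,\infty)$ by its tangent line at $N$, and we let $N\to\infty$ at the end by
  monotone convergence. Set $\varsigma=1$ in cases (i) and (ii), and
  $\varsigma=-1$ in case (iii). Then $\varsigma\Psi$ and $\varsigma\Psi^2$ are
  admissible and have the monotonicity required in Definition~\ref{def:sol}. With
  $L\approx1+\theta^2$ and $c=c(\theta_0)>0$, we have
  \[
    s^2\Psi'^2\le L\Psi^2,\qquad s^2|\Psi''|\le L\Psi,\qquad
    s^2|(\Psi^2)''|\le L\Psi^2,\qquad \varsigma(\Psi^2)''\ge2c\,\Psi'^2 .
  \]
  The last bound follows from the convexity of $\Psi$ in cases (i) and (ii). In
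  case (iii) it follows from $-(\Psi^2)''=2\theta^{-1}(1-2\theta)\Psi'^2$.

  Put $w=\Psi(f)$, $E=\fa\nabla_vw\cdot\nabla_vw$ and $S=\varsigma\Psi'(f)\A$. By
  \eqref{eq:renorm2},
  \begin{align}
    \varsigma\T w     & \le\nabla_v\cdot S+L\Lambda w,\label{eq:w1}          \\
    \varsigma\T(w^2) & \le\nabla_v\cdot(2wS)-cE+L\Lambda w^2,\label{eq:w2}
  \end{align}
  and by \eqref{eq:structure},
  \begin{equation}\label{eq:w3}
    |S|\le(\Lambda E)^{1/2}+L^{1/2}\Lambda w,\qquad|\nabla_vw|\le(E/\lambda)^{1/2}.
  \end{equation}
  We use nothing else below. The reflection $(t,x,v)\mapsto(-t,x,-v)$ changes the
  signs of $\T$ and $\nabla_v$, so we may assume that $\varsigma=1$.

  \textbf{Step 2. The energy estimate.}
  Let $W=\norm{(1+\Lambda)^{1/2}w}_{\L^2(U)}$. Take $\zeta\in\C_c^\infty(U;[0,1])$
  with $\zeta=1$ on $U'$ and $|\T\zeta|+|\nabla_v\zeta|\lesssim\delta^{-1}$. By
  \eqref{eq:w3} and Young's inequality,
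  \[
    4\zeta w|S||\nabla_v\zeta|\le\tfrac c2\zeta^2E+CL\delta^{-2}\Lambda w^2 .
  \]
  We test \eqref{eq:w2} with $\zeta^2$ times nonincreasing functions of time that
  approximate indicator functions of half-lines. This gives
  \begin{equation}\label{eq:energy}
    \norm{\zeta w}_{\L^\infty_t\L^2_{x,v}}+\norm{\zeta E^{1/2}}_{\L^2}
    \lesssim L^{1/2}\delta^{-1}W .
  \end{equation}

  \textbf{Step 3. Application of Theorem~\ref{thm:GN}.}
  By \eqref{eq:w1}, we have $\T(\zeta^2w)\le\nabla_v\cdot S_0+S_1$ on
  $\R^{1+2d}$, where
  \[
    S_0=\zeta^2S,\qquad
    S_1=-2\zeta S\cdot\nabla_v\zeta+2w\zeta\T\zeta+L\Lambda\zeta^2w .
  \]
  H\"older's inequality and \eqref{eq:sigmamu} show that
  \[
    \norm{\Lambda^{1/2}h}_{\L^\mu(U)}+\norm{\lambda^{-1/2}h}_{\L^\sigma(U)}
    \lesssim\norm{h}_{\L^2(U)}
  \]
  for every $h$. We apply this to $h=\zeta E^{1/2}$ and $h=\Lambda^{1/2}w$.
  Together with \eqref{eq:w3} and \eqref{eq:energy}, it yields
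  \[
    \norm{\nabla_v(\zeta^2w)}_{\L^\sigma}+\norm{S_0}_{\L^\mu}+\norm{S_1}_{\L^\mu}
    \lesssim L\delta^{-2}W .
  \]
  The claim now follows from \eqref{eq:GNadd} applied to $\zeta^2w$.
\end{proof}

\section{Local boundedness of subsolutions}\label{sec:bounded}

Let $k=\chi/(2p')$. Condition \eqref{eq:range} says precisely that $k>1$. By
H\"older's inequality, Lemma~\ref{lem:gain} implies
\begin{equation}\label{eq:step}
  \norm{F^\theta}_{\L^{2p'k}(U')}\le C(1+\theta^2)\delta^{-2}\norm{F^\theta}_{\L^{2p'}(U)} .
\end{equation}
We iterate this estimate following Moser \cite{Mos}.

\begin{proposition}\label{prop:moser}
  The following hold with constants $C$ and $N$ that depend only on
  $d,p,q,\Gamma,Q$ and $s$.
  \begin{enumerate}[(a)]
    \item For a subsolution and $s>0$, we have
          $\sup_{U'}f\le C\delta^{-N}\norm{f}_{\L^s(U)}$.
    \item For a supersolution and $0<\gamma\le1$, we have
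          $\sup_{U'}F^{-\gamma}\le C\delta^{-N}\int_UF^{-\gamma}$.
    \item For a supersolution and $0<\gamma\le s<\chi/2$, we have
          $\norm{F}_{\L^s(U')}\le(C\delta^{-N})^{1/\gamma}\norm{F}_{\L^\gamma(U)}$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  \textbf{Step 1. Iteration to infinity.}
  Let $U_j=\{z:\dist(z,U')<2^{-j}\delta\}$. For (a) take $G=F^{2p'}$ and
  $\theta_j=k^j$. For (b) take $G=F^{-\gamma}$ and $\theta_j=-\gamma k^j/(2p')$.
  In both cases \eqref{eq:step} gives
  \[
    \norm{G}_{\L^{k^{j+1}}(U_{j+1})}
    \le\bigl(C(2k)^{2j}\delta^{-2}\bigr)^{2p'/k^j}\norm{G}_{\L^{k^j}(U_j)} .
  \]
  The product of these constants converges, so
  $\sup_{U'}G\le C\delta^{-N}\int_UG$. This proves (b). Letting
  $\varepsilon\to0$, it proves (a) for $s=2p'$, and hence for $s\ge2p'$.

  \textbf{Step 2. Small exponents in (a).}
  Lemma~\ref{lem:gain} with $\theta=1$ shows that a subsolution belongs to
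  $\L^\chi_\loc\subset\L^{2p'}_\loc$. By Step~1 it is locally bounded. Let
  $s<2p'$ and $H(r)=\sup\{f(z):\dist(z,U')<r\}$. Step~1 and Young's inequality
  give, for $0<r<r'\le\delta/2$,
  \[
    H(r)\le C(r'-r)^{-N}H(r')^{1-\frac s{2p'}}\norm{f}_{\L^s(U)}^{\frac s{2p'}}
    \le\tfrac12H(r')+C(r'-r)^{-N'}\norm{f}_{\L^s(U)} .
  \]
  We iterate this along radii $r_j\uparrow\delta/2$ whose increments decrease
  geometrically with a ratio close to $1$. Since $H(\delta/2)<\infty$, we obtain
  (a).

  \textbf{Step 3. Proof of (c).}
  Let $s_j=sk^{-j}$, and let $n$ be the first index with $s_n\le\gamma$. Then
  $s_n>\gamma/k$. Put $V_j=\{z:\dist(z,U')<2^{j-n}\delta\}$. For $0\le j<n$ we use
  \eqref{eq:step} with $\theta=s_j/\chi\le s/\chi<1/2$ and find
  \[
    \norm{F}_{\L^{s_j}(V_j)}\le\bigl(C4^{n-j}\delta^{-2}\bigr)^{\chi/s_j}
    \norm{F}_{\L^{s_{j+1}}(V_{j+1})} .
  \]
  We have $\sum_{j<n}(n-j)/s_j\lesssim1/s_n\le k/\gamma$. So the product of the
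  constants is at most $(C\delta^{-N})^{1/\gamma}$. Finally,
  $\norm{F}_{\L^{s_n}(U)}\le(1+|Q|)^{k/\gamma}\norm{F}_{\L^\gamma(U)}$ by
  H\"older's inequality.
\end{proof}

This proves Theorem~\ref{thm:harnack}(a), and with it the sufficiency of
\eqref{eq:range} in Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:landau}]
  Let $e$ be a unit vector, and let $y^\perp$ be the component of $y$ orthogonal
  to $e$. We have $\int|y^\perp|^2f(t,x,v-y)\dx y\ge\pi$. By Jensen's inequality,
  \[
    \fa e\cdot e\ge\int|y^\perp|^{2+\gamma}f(t,x,v-y)\dx y
    \ge\rho^{-\gamma/2}\pi^{1+\gamma/2}=:\lambda .
  \]
  For bounded $v$ we have $|\fa|+|\fb|\lesssim m$, and in particular
  $\lambda\lesssim m$. Hence \eqref{eq:structure} holds with
  $\Lambda=Cm^2/\lambda$. This function lies in $\L^p$ with $1/p=2/r+1/q$, and
  \eqref{eq:range} becomes the assumed condition on $r$ and $q$. Since
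  $\norm{f}_{\L^1(\Omega\times\R^d)}\le\norm{m}_{\L^1(\Omega)}$, we conclude by
  Theorem~\ref{thm:harnack}(a) with $s=1$.
\end{proof}

\section{The Harnack inequality}\label{sec:harnack}

The norms of the coefficients are not controlled on small cylinders, so we must
work at a single scale. We therefore use the method of Moser \cite{Mos} and
Bombieri--Giusti \cite{BG}, which was carried over to kinetic equations in
\cite{DMNZ}. For $r\in[0,1]$ let
\[
  K_-^r=(-3-r,-2+r)\times B_{1+r}\times B_{1+r},\qquad
  K_+^r=(2-r,3+r)\times B_{1+r}\times B_{1+r}.
\]

\subsection{An estimate for the logarithm}

The next lemma extends the logarithmic estimate of \cite{DMNZ} to coefficients
with $\Lambda,\lambda^{-1}\in\L^1$. The way the singularity at $r=0$ is absorbed
in Step~3 goes back to \cite{NZ}.

\begin{lemma}\label{lem:log}
  There is a numerical constant $R$ with the following property. If $f$ is a
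  supersolution in $Q=(-5,5)\times B_R\times B_R$, then there is $c\in\R$ such
  that
  \[
    \int_{K_-^1}(\log F-c)_++\int_{K_+^1}(c-\log F)_+\le C(d)\int_Q(\Lambda+\lambda^{-1}).
  \]
\end{lemma}

\begin{proof}
  \textbf{Step 1. Reduction to smooth functions.}
  Let $g=\log F$, $E=\fa\nabla_vg\cdot\nabla_vg$, $S=\A/F$ and
  $W=\Lambda+\lambda^{-1}$. By \eqref{eq:renorm2} with
  $\Phi(s)=-\log(s+\varepsilon)$, and by \eqref{eq:structure},
  \begin{equation}\label{eq:log}
    \T g\ge\nabla_v\cdot S+\tfrac12E-W,\qquad |S|+|\nabla_vg|\le2(WE)^{1/2}+W .
  \end{equation}
  By the Cauchy--Schwarz inequality, \eqref{eq:log} is preserved when $g,S,E,W$
  are all regularised as in \eqref{eq:reg}. It suffices to prove the estimate for
  the regularised functions, with $\int_{Q'}W$ on the right for a fixed
  $Q'\Subset Q$. Indeed, the corresponding constants $c$ then stay bounded, since
  $g\in\L^1_\loc$, and we can pass to a subsequence.

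  So let all functions be smooth, and set
  $c=\int g(0,x,v)\varphi^2(x,v)\dx(x,v)$. The function $-g(-t,x,-v)$ satisfies
  inequalities of the form \eqref{eq:log}, and its constant is $-c$. Hence we only
  need to treat $K_-^1$.

  \textbf{Step 2. A bundle from $z$ to a fixed profile.}
  Let $\psi\colon[0,\infty)\to[0,1]$ be smooth with $\psi=1$ on $[0,\frac12]$ and
  $\psi=0$ on $[\frac34,\infty)$. For $z=(t,x,v)\in K_-^1$ and $s=t+r\in(t,0]$,
  define a bundle by
  \[
    X=\psi(r)(x+rv),\qquad \ell=\psi(r)r^{3/2}+1-\psi(r),\qquad
    \omega=\frac{\psi(r)}r+1-\psi(r).
  \]
  For $r\le\frac12$ this is the critical bundle with $\beta=\frac32$ and
  $\kappa=1$. Near $s=0$ we have $X=0$ and $\ell=\omega=1$. As $\varphi$ is
  radial, $\langle g\rangle(0)=c$ for every $z$. We choose $R$ so large that all
  these curves stay in a fixed set $Q'\Subset Q$.

  Along the bundle, $(\ell\omega)^{-1}+|\dot\gamma^{\mathbf m}_v|\lesssim r^{-1/2}$.
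  Thus (M1), (M3) and \eqref{eq:log} give
  \begin{equation}\label{eq:logpath}
    g(z)-c\le\int_0^{|t|}\!\!\int_{B_1}
    I\bigl(r,\mathbf m,\gamma^{\mathbf m}(t+r)\bigr)\dx\mathbf m\dx r ,
  \end{equation}
  where, with $h=\varphi(\mathbf m)E(y)^{1/2}$,
  \[
    I(r,\mathbf m,y)=\Bigl(Cr^{-1/2}W(y)^{1/2}h-\tfrac12h^2\Bigr)_++Cr^{-1/2}W(y).
  \]

  \textbf{Step 3. Integration in $z$.}
  For $r\ge\frac12$, Young's inequality gives $I\lesssim W(y)$, and the Jacobian
  in (M2) is $\approx1$. So this part of \eqref{eq:logpath} is
  $\lesssim\int_{Q'}W$ for every $z$.

  For fixed $r\le\frac12$ and fixed $\mathbf m$, the map
  $z\mapsto\gamma^{\mathbf m}(t+r)$ is a right translation and preserves the
  measure. The integral over $K_-^1$ of this part of \eqref{eq:logpath} is
  therefore at most
  \[
    \int_{B_1}\int_{Q'}\int_0^{1/2}I(r,\mathbf m,y)\dx r\dx y\dx\mathbf m .
  \]
  For $\alpha,h>0$ we have
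  \[
    \int_0^\infty\bigl(\alpha r^{-1/2}h-\tfrac12h^2\bigr)_+\dx r
    \le\int_0^{4\alpha^2/h^2}\alpha hr^{-1/2}\dx r=4\alpha^2 .
  \]
  Hence $\int_0^{1/2}I\dx r\lesssim W(y)$. The right-hand side of
  \eqref{eq:logpath} is nonnegative, so the estimate for $(g-c)_+$ follows.
\end{proof}

\subsection{Proof of the Harnack inequalities}

We use the lemma of Bombieri and Giusti in the form given in
\cite[Lemma~2.2.6]{SC}.

\begin{lemma}\label{lem:BG}
  Let $(U_r)_{1/2\le r\le1}$ be an increasing family of sets of finite positive
  measure, let $s\in(0,\infty]$, and let $0<h\in\L^s(U_1)$. Suppose that
  \[
    \norm{h}_{\L^s(U_r)}\le\bigl(C_0(r'-r)^{-N}\bigr)^{\frac1\gamma-\frac1s}\norm{h}_{\L^\gamma(U_{r'})}
  \]
  for all $\frac12\le r<r'\le1$ and $0<\gamma\le\min\{1,s/2\}$. Suppose also that
  $|U_1\cap\{\log h>y\}|\le C_0/y$ for all $y>0$. Then
  $\norm{h}_{\L^s(U_{1/2})}\le C(C_0,N,s,|U_1|)$.
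\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:harnack}(b) and (c)]
  Let $f$ be a supersolution, let $0<s<\chi/2$, and take $c$ from
  Lemma~\ref{lem:log}. We apply Lemma~\ref{lem:BG} twice: to $h=e^{-c}F$ on the
  sets $K_-^r$ with exponent $s$, and to $h=e^c/F$ on the sets $K_+^r$ with
  exponent $\infty$. The first hypothesis and the finiteness of the norms follow
  from Proposition~\ref{prop:moser}(c) and (b), respectively; note that
  $1/\gamma\le2(1/\gamma-1/s)$. The second hypothesis follows from
  Lemma~\ref{lem:log} and Chebyshev's inequality. We obtain
  \[
    \norm{F}_{\L^s(K_-^{1/2})}\lesssim e^c\lesssim\inf_{K_+^{1/2}}F .
  \]
  Letting $\varepsilon\to0$ proves (b). If $f$ is a solution, we take $s=1$ and
  use $\sup_{K_-}f\lesssim\norm{f}_{\L^1(K_-^{1/2})}$ from
  Proposition~\ref{prop:moser}(a). This proves (c).
\end{proof}

\section{Optimality}\label{sec:opt}

In this section $d\ge2$ and $\fb=0$. Moving, compactly supported subsolutions
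were used by Albritton and Dong \cite{AD} for parabolic equations with
divergence-free drifts. Here the bump must also be confined in $x$, and the drift
must be produced by a symmetric diffusion matrix.

We use the following facts for bounded, uniformly elliptic $\fa$ on
$\R^{1+2d}$. The Cauchy problem with datum in $\L^2(\R^{2d})$ has a unique weak
solution. It is continuous in time with values in $\L^2$, it satisfies the energy
identity, and it conserves mass if the datum is integrable; see \cite{AIN}.
Moreover, a subsolution $u$ in the same class that lies below the solution $f$
initially stays below it. This follows from the energy estimate for $(u-f)_+$.

\subsection{A trapped subsolution}

We take a bundle with constant width and constant frequency, and we realise its
forcing by a diffusion.

\begin{lemma}\label{lem:trap}
  Let $b,\omega>0$ and $0<D\le\omega/(40d)$. Let $X$ be a smooth curve on
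  $[t_0,t_1]$ with $|\ddot X|\le3b\omega$. Put
  \[
    \xi=\frac{\omega(x-X)}b,\qquad\eta=\frac{v-\dot X}b,\qquad
    P=|\xi|^2+|\eta|^2-\frac{4dD}{\omega}\,\xi\cdot\eta .
  \]
  There are $C_1=C_1(d)$ and a measurable symmetric matrix $\fa$ such that
  \[
    u=e^{-C_1D(t-t_0)}(1-P)_+^3
  \]
  satisfies $\T u\le\nabla_v\cdot(\fa\nabla_vu)$ for $t_0<t<t_1$. We have
  $\fa=\id$ on $\{P\ge1\}$ and
  \[
    \tfrac12Db^2\,\id\le\fa\le C_1\frac{b^2\omega^2}D\,\id\qquad\text{on }\{P<1\}.
  \]
  Each time slice of $\{P<1\}$ has measure $\approx(b^2/\omega)^d$.
\end{lemma}

\begin{proof}
  Write $\epsilon=4dD/\omega\le1/10$. Then $P$ differs from $|\xi|^2+|\eta|^2$ by
  at most $\frac1{20}(|\xi|^2+|\eta|^2)$, which gives the last claim.

  \textbf{Step 1. A subsolution with a force.}
  Let $G=\ddot X-b\omega\xi$ and $Y=\T+G\cdot\nabla_v$. Then $Y\xi=\omega\eta$
  and $Y\eta=-\omega\xi$, so that $YP=4dD(|\xi|^2-|\eta|^2)$. Let
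  $\lambda_0=Db^2$. Since $\lambda_0\Delta_v=D\Delta_\eta$, on $\{P<1\}$ we find
  \[
    (Y-\lambda_0\Delta_v)(1-P)^3
    =-3D(1-P)\Bigl[(1-P)\bigl(4d(|\xi|^2-|\eta|^2)-2d\bigr)+2|2\eta-\epsilon\xi|^2\Bigr].
  \]
  We claim that the square bracket is nonnegative if $1-P\le1/(45d)$. In this
  region $\frac45\le|\xi|^2+|\eta|^2\le\frac{11}{10}$. If $|\eta|\le\frac14$, then
  $|\xi|^2-|\eta|^2\ge\frac12$, and both terms are nonnegative. If
  $|\eta|>\frac14$, then $|2\eta-\epsilon\xi|\ge\frac13$, and the bracket is at
  least $\frac29-10d(1-P)\ge0$.

  Where $1-P>1/(45d)$, the right-hand side is at most $C_1D(1-P)^3$. As $u$ is of
  class $\C^2$, we conclude that $Yu\le\lambda_0\Delta_vu$ everywhere.

  \textbf{Step 2. The force as a flux.}
  The field $G$ does not depend on $v$. With $y=v-\dot X$, define the
  antisymmetric matrix
  \[
    H_{ij}=\frac{G_iy_j-y_iG_j}{d-1}.
  \]
  Then $\sum_i\partial_{v_i}H_{ij}=-G_j$, so
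  $\nabla_v\cdot(H\nabla_vu)=-G\cdot\nabla_vu$. Step~1 becomes
  \[
    \T u\le\nabla_v\cdot\bigl((\lambda_0\id+H)\nabla_vu\bigr).
  \]
  On $\{P<1\}$ we have $|H|\lesssim b^2\omega$.

  \textbf{Step 3. Symmetrisation.}
  On $\{P<1\}$ let $e=\nabla_vu/|\nabla_vu|$, with $e=0$ where $\nabla_vu=0$. Put
  $h=He$ and
  \[
    \fa=\lambda_0\id+e\otimes h+h\otimes e+\frac2{\lambda_0}h\otimes h .
  \]
  Since $h\cdot e=0$, we have $\fa\nabla_vu=(\lambda_0\id+H)\nabla_vu$. This also
  holds on $\{P\ge1\}$, where $\nabla_vu=0$. For $\nu\in\R^d$,
  \[
    \fa\nu\cdot\nu=\lambda_0|\nu|^2+2(e\cdot\nu)(h\cdot\nu)+\frac2{\lambda_0}(h\cdot\nu)^2
    \ge\frac{\lambda_0}2|\nu|^2 .
  \]
  Finally, $|\fa|\lesssim\lambda_0+|h|^2/\lambda_0\lesssim b^2\omega^2/D$. We
  enlarge $C_1$ if necessary.
\end{proof}

\subsection{Unbounded solutions}

\begin{proof}[Proof of the necessity in Theorem~\ref{thm:main}]
  Suppose that \eqref{eq:range} fails.

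  \textbf{Step 1. Choice of the parameters.}
  For $B\in[0,2]$ let $n=3d+(d+1)B$. Since $(5d+2)B+3d(2-B)=2n$, the points
  $(B/n,(2-B)/n)$ sweep out the segment
  $\{(y_1,y_2)\in[0,\infty)^2:(5d+2)y_1+3dy_2=2\}$. We can therefore fix $B$ with
  \begin{equation}\label{eq:B}
    \frac Bn\le\frac1p,\qquad\frac{2-B}n\le\frac1q .
  \end{equation}
  For $j\ge1$ let $0<b_j\le2^{-j}/(40d)$, to be decreased in Step~3, and set
  \[
    \tau_j=2^{-j}b_j^B,\qquad\omega_j=\frac1{b_j\tau_j},\qquad
    D_j=\frac{2^j}{\tau_j},\qquad t_j=-\sum_{i\ge j}\tau_i .
  \]
  On $[t_j,t_{j+1}]$ let $X_j(t)=-\frac3{2\tau_j}(t-t_{j+1})^2e_1$. Then
  $|\ddot X_j|=3b_j\omega_j$ and $D_j/\omega_j=2^jb_j\le1/(40d)$, so
  Lemma~\ref{lem:trap} applies. It defines $\fa$ and a subsolution $u_j$ on this
  time interval. For $t<t_1$ and $t>0$ we put $\fa=\id$.

  \textbf{Step 2. Integrability of the coefficients.}
  Let $\lambda$ and $\Lambda$ be the extreme eigenvalues of $\fa$, and let $Z_j$
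  be the set where $u_j>0$. Outside the sets $Z_j$ we have $\lambda=\Lambda=1$.
  Moreover,
  \[
    |Z_j|\approx b_j^{3d}\tau_j^{d+1}=2^{-j(d+1)}b_j^{n},\qquad
    \Lambda\lesssim b_j^{-B}\quad\text{and}\quad
    \lambda^{-1}\lesssim b_j^{-(2-B)}\quad\text{on }Z_j .
  \]
  For finite $p$ and $q$, \eqref{eq:B} shows that $\int_{Z_j}\Lambda^p$ and
  $\int_{Z_j}\lambda^{-q}$ are $\lesssim2^{-j}$. If $p=\infty$, then $B=0$ and
  $\Lambda$ is bounded. If $q=\infty$, then $B=2$ and $\lambda^{-1}$ is bounded.
  Thus \eqref{eq:pq} holds.

  \textbf{Step 3. Construction of $f$.}
  Let $A_j=2j\exp(C_12^j)$. Since
  $\norm{u_j(t_j)}_{\L^2}^2\lesssim b_j^{3d}$, we can choose $b_j$ so small that
  $A_j\norm{u_j(t_j)}_{\L^2}\le2^{-j}$.

  Put $f=0$ for $t<t_1$. On each interval $[t_j,t_{j+1})$ the matrix $\fa$ is
  bounded and uniformly elliptic. There we let $f$ solve the Cauchy problem with
  datum $f(t_j-)+A_ju_j(t_j)$. By comparison, $f\ge0$, and $f\ge A_ju_j$ on this
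  interval. By the energy identity,
  \[
    \sup_{t<0}\norm{f(t)}_{\L^2}\le1,\qquad
    \int_{\{t<0\}}\fa\nabla_vf\cdot\nabla_vf\le1 .
  \]
  We also have $\int_{Z_j}\Lambda f^2\lesssim b_j^{-B}\tau_j=2^{-j}$. The flux
  $\fa\nabla_vf$ is integrable on bounded sets, so $f(t)$ has a weak limit $f_0$
  in $\L^2$ as $t\uparrow0$. For $t>0$ we let $f$ solve the Cauchy problem with
  datum $f_0$.

  \textbf{Step 4. $f$ is an unbounded solution in $\R\times\R^d\times B_2$.}
  The integrability required in Definition~\ref{def:sol} was checked in Step~3.
  Since $\dot X_j(t_j)=3e_1$, the function $u_j(t_j)$ vanishes for $|v|<2$. Hence
  $f$ has no jump at $t_j$ in our domain, and \eqref{eq:renorm} holds for $t<0$
  and for $t>0$. When we test \eqref{eq:renorm} across $t=0$ with a function
  $\zeta\ge0$, the boundary terms have the right sign, because
  \[
    \int\Phi(f_0)\zeta(0)\dx(x,v)\le\liminf_{t\uparrow0}\int\Phi(f(t))\zeta(t)\dx(x,v)
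  \]
  by convexity. So $f$ is a solution.

  Finally, $X_j(t_{j+1})=\dot X_j(t_{j+1})=0$ and $D_j\tau_j=2^j$. Therefore
  $f\ge A_ju_j\ge j$ on a set of positive measure in every neighbourhood of
  $(t_{j+1},0,0)$. These points converge to the origin, so $f$ is unbounded near
  it.
\end{proof}

\subsection{The exponent in the weak Harnack inequality}

\begin{proof}[Proof of the last assertion of Theorem~\ref{thm:harnack}]
  Assume \eqref{eq:range} and let $s>\chi/2$. For small $\epsilon>0$ set
  \[
    \tau=\epsilon^{1-2/\chi},\qquad D=\frac1\tau,\qquad
    b^2=\epsilon^{1/q}\tau,\qquad
    \omega=\frac{40d}\tau\,\epsilon^{-\frac1{2p}-\frac1{2q}} .
  \]
  Then $\tau$, $b$ and $b/\omega$ tend to zero with $\epsilon$. We apply
  Lemma~\ref{lem:trap} with $X=0$ on $[t_0,t_0+\tau]$, where $t_0=-5/2$, and we
  put $\fa=\id$ at all other times. By \eqref{eq:chi},
  \[
    V:=\Bigl(\frac{b^2}\omega\Bigr)^d
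    \approx\tau^{2d}\epsilon^{\frac{3d}{2q}+\frac d{2p}}=\epsilon^{2/\chi}.
  \]
  So the set $\{u>0\}$ has measure $\approx V\tau\approx\epsilon$. On this set
  $\Lambda\lesssim\epsilon^{-1/p}$ and $\lambda^{-1}\lesssim\epsilon^{-1/q}$.
  Hence $\Gamma$ can be chosen independent of $\epsilon$.

  Let $f=0$ for $t<t_0$, and for $t>t_0$ let $f$ solve the Cauchy problem with
  datum $V^{-1}u(t_0)$. The jump at $t_0$ is nonnegative, so $f$ is a
  supersolution. Its mass is $\approx1$ for $t>t_0$, which gives
  $\inf_{K_+}f\lesssim1$. On the other hand, $f\ge V^{-1}u$ on $(t_0,t_0+\tau)$,
  and so
  \[
    \int_{K_-}f^s\gtrsim V^{-s}\epsilon\approx\epsilon^{1-2s/\chi}\to\infty
    \qquad\text{as }\epsilon\to0 . \qedhere
  \]
\end{proof}

\end{document}
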